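\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Sp}{\mathbf S^{n-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\PV}{\mathrm{P.V.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Uniqueness, stability and nondegeneracy of fractional Ginzburg--Landau vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fractional Ginzburg--Landau system
$$(-\Delta)^s u=(1-|u|^2)u\quad\text{in }\R^n,\qquad u:\R^n\to\R^n,$$
and its analogue for more general potentials. For every $n\ge2$ and every $s\in(0,1)$ we prove that there is exactly one equivariant vortex $f(|x|)x/|x|$ with $f\ge0$, that it is stable, and that all bounded solutions of the linearized system come from translations and rotations. We also determine the pairs $(n,s)$ for which the vortex is a global minimizer among maps with arbitrarily many components. They include all $s\in(0,1)$ when $n\ge7$.
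\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the basic point defect of nonlocal Ginzburg--Landau theory. The diffusion is given by the fractional Laplacian, the operator with symbol $|\xi|^{2s}$, where $0<s<1$. On smooth bounded functions it acts by
$$(-\Delta)^su(x)=\PV\int_{\R^n}(u(x)-u(y))K(x-y)\,dy,\qquad K(z)=c_{n,s}|z|^{-n-2s}.$$
For $n\ge2$ we study the gradient system
\begin{equation}\label{main}
(-\Delta)^su=g(|u|^2)u\quad\text{in }\R^n,
\end{equation}
where, throughout the paper,
$$g\in C^\infty([0,\infty)),\qquad g'<0,\qquad g(1)=0.$$
The Ginzburg--Landau system is the case $g(t)=1-t$. For $s=1/2$, Millot--Sire \cite{MS} studied its singular limit and obtained half-harmonic maps into spheres. Millot--Pegon \cite{MPe} showed that $x/|x|$ is a minimizing half-harmonic map from the plane to the circle. The entire solution of \eqref{main} that should describe the core of such a singularity is the vortex.

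For the Laplacian, the vortex is well understood. In the plane, the profile was analyzed by Herv\'e--Herv\'e \cite{HH}. Stability is due to Lieb--Loss \cite{LL} and Mironescu \cite{M1} in a disc, and to Ovchinnikov--Sigal \cite{OS} in the whole plane. Gustafson \cite{G} treated all dimensions. Nondegeneracy in the plane, which is the starting point of gluing constructions, can be found in Pacard--Rivi\`ere \cite{PR} and del Pino--Felmer--Kowalczyk \cite{DFK}. Global minimality was proved by Mironescu \cite{M2}, Millot--Pisante \cite{MPi} and Pisante \cite{P}. In a ball it was proved by Ignat--Nguyen--Slastikov--Zarnescu \cite{INSZ} for $n\ge7$, and recently by Chen--Liu--Wei--Yang \cite{CLWY} for $n=2$ and Ignat--Nguyen \cite{IN} for all $n\ge2$. Liu--Zhao \cite{LZ} have classified the stable planar solutions whose modulus tends to one.

Much of this theory rests on ordinary differential equations, which are not available when $s<1$. For scalar fractional equations there are substitutes: see Cabr\'e--Sire \cite{CS} for layer solutions and Frank--Lenzmann--Silvestre \cite{FLSi} for ground states. To our knowledge, uniqueness, stability and nondegeneracy of the vortex of \eqref{main} were not known for any $s\in(0,1)$ in any dimension $n\ge2$. We prove all three in the full range.

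We need the following definitions.

\begin{dfn}\rm
A \emph{vortex} is a bounded solution $U:\R^n\to\R^n$ of \eqref{main} of the form $U(x)=f(|x|)x/|x|$, with $f\ge0$ and $f\not\equiv0$.
\end{dfn}

\begin{notation}\rm
We write $L=(-\Delta)^s$, $r=|x|$, $\theta=x/|x|$, $d\mu(r)=r^{n-1}dr$ and
$$\kappa=\frac{n-2s}2>0,\qquad \delta=\min\{s,1-s\},\qquad \cE(v)=\frac12\iint K(x-y)|v(x)-v(y)|^2\,dx\,dy.$$
To a vortex we attach the radial functions
$$V=g(f^2),\qquad S=-2g'(f^2)f^2 .$$
Two constants will appear:
$$\Lambda=4^s\frac{\Gamma(\frac{n+1}2)\Gamma(\frac12+s)}{\Gamma(\frac{n+1}2-s)\Gamma(\frac12)},\qquad
H=4^s\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2}.$$
The first is determined by $L\theta=\Lambda r^{-2s}\theta$. The second is the best constant in the Hardy inequality $\cE(v)\ge H\int r^{-2s}|v|^2$, see \cite{He,FLSe}.
\end{notation}

\begin{dfn}\rm
A vortex $U$ is \emph{stable} if
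$$Q(v):=\cE(v)-\int_{\R^n}V|v|^2+\int_{\R^n}S\,(\theta\cdot v)^2\ge0\quad\text{for all }v\in H^s(\R^n;\R^n).$$
It is \emph{nondegenerate} if every bounded solution $\psi:\R^n\to\R^n$ of the linearized system
\begin{equation}\label{lin}
L\psi-V\psi+S\,(\theta\cdot\psi)\theta=0\quad\text{in }\R^n
\end{equation}
is of the form $\psi=(\xi\cdot\nabla)U+MU$, with $\xi\in\R^n$ and $M$ an antisymmetric matrix.
\end{dfn}

Set $W(t)=\int_t^1g$. The energy of a map $u:\R^n\to\R^m$ in the ball $B_R$ is
$$E_R(u)=\frac14\iint_{\R^{2n}\setminus(B_R^c)^2}K(x-y)|u(x)-u(y)|^2\,dx\,dy+\frac12\int_{B_R}W(|u|^2).$$

\begin{dfn}\rm
Let $m\ge n$ and regard $\R^n$ as a subspace of $\R^m$. A vortex $U$ is a \emph{global minimizer in $\R^m$} if $E_R(U+v)\ge E_R(U)$ for all $R>0$ and all $v\in H^s(\R^n;\R^m)$ that vanish outside $B_R$.
\end{dfn}

\subsection{Main results}
The first theorem constructs the vortex and describes its profile.

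\begin{thm}\label{thexist}
Let $n\ge2$ and $0<s<1$. Then \eqref{main} has exactly one vortex. It is smooth, and its profile satisfies
\begin{equation}\label{shape}
0<f<1,\qquad 0<f'<\frac fr\quad\text{for }r>0.
\end{equation}
Moreover, as $r\to\infty$,
\begin{equation}\label{asym}
1-f=O(r^{-2s}),\qquad r^{2s}V=\Lambda+O(r^{-\delta}).
\end{equation}
\end{thm}

The main result is the following.

\begin{thm}\label{thmain}
Let $n\ge2$ and $0<s<1$.
\begin{enumerate}
\item The vortex is stable.
\item The vortex is nondegenerate. In particular, the bounded solutions of \eqref{lin} form a space of dimension $n(n+1)/2$.
\end{enumerate}
\end{thm}

No decay and no energy bound are assumed in part (2). The last theorem concerns perturbations of arbitrary size.

\begin{thm}\label{thmin}
Let $n\ge2$ and $0<s<1$, and let $U$ be the vortex.
\begin{enumerate}
\item Let $m\ge n$ and let $v\in H^s(\R^n;\R^m)\setminus\{0\}$ vanish outside $B_R$. Suppose either that $\Lambda\le H$, or that $v$ has mean zero on almost every sphere centered at the origin. Then $E_R(U+v)>E_R(U)$.
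\item If $m>n$, then $U$ is a global minimizer in $\R^m$ if and only if $\Lambda\le H$.
\item The condition $\Lambda\le H$ holds for every $s$ if $n\ge7$, and for no $s$ if $n\le3$. For $n=4,5,6$ there is $s_n\in(0,1)$ such that it holds exactly when $s\le s_n$.
\end{enumerate}
\end{thm}

\begin{rem}\rm
We do not prove that $U$ is a global minimizer in $\R^n$ when $\Lambda>H$. This fractional counterpart of \cite{M2,MPi,P} remains open. In that range our results give stability, nondegeneracy, and minimality under perturbations with zero spherical means, for instance odd ones.
\end{rem}

The proof of stability isolates the one angular mode in which it could fail. There the linearized equation is a system of two equations. By \eqref{shape} this system is orientable in the sense of Fazly--Ghoussoub \cite{FG}, and the derivatives of $U$ provide a positive solution. We then argue as Fazly--Sire \cite[Lemma 2.5]{FS} do for orientable fractional systems. For $s=1$ the derivatives of $U$ are used in this way in \cite{OS,G,DFK}.

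For nondegeneracy, the difficulty is that this positive solution decays like $1/r$. The quotient of a bounded solution by it may therefore grow linearly, which is too fast for the usual Liouville theorems for quotients. We first prove that, modulo the symmetries, a bounded solution decays fast enough to have finite energy. This uses the contour shifting method of Kondratiev \cite{Ko}, which was developed for fractional Hardy operators by Ao et al.\ \cite{A}, together with a nonlocal Wronskian. The proof of Theorem \ref{thmin} adapts the Hardy decomposition of \cite{INSZ}.

\section{Preliminary results}

We begin with regularity. The next lemma follows by iterating the H\"older and Schauder estimates of Silvestre \cite[Propositions 2.8 and 2.9]{Si}.

\begin{lemma}\label{reg}
A bounded distributional solution of \eqref{main} is smooth, and all its derivatives are bounded. The same is true for \eqref{lin}.
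\end{lemma}

A scalar or vector valued function on $\Sp$ has \emph{degree $l$} if its Cartesian components are spherical harmonics of degree $l$. Let $P_l$ be the zonal polynomial of degree $l$ with $P_l(1)=1$. For $e\in\Sp$ and $r\ne t$, put
$$K_l(r,t)=\int_{\Sp}K(re-t\omega)P_l(e\cdot\omega)\,d\omega.$$
This kernel is symmetric and homogeneous of degree $-n-2s$. We call $h\in C^\infty(0,\infty)$ \emph{admissible} if $\int|h|(1+r)^{-n-2s}d\mu<\infty$.

\begin{lemma}\label{kernels}
Let $Z$ have degree $l$.
\begin{enumerate}
\item If $h$ is admissible, then $L(hZ)=(L_lh)Z$ in $\R^n\setminus\{0\}$, where
\begin{equation}\label{Ll}
L_lh(r)=\PV\int_0^\infty\big(K_0(r,t)h(r)-K_l(r,t)h(t)\big)\,d\mu(t).
\end{equation}
The principal value refers to truncating $K$ near the origin.
\item We have $K_0>K_1>K_2>\dots>0$. The function $(K_0-K_l)(1,t)$ is integrable near $t=1$, and $t^nK_0(1,t)\le C\min\{t^n,t^{-2s}\}$ for $t\notin(1/2,2)$.
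\item For $k>0$, the operator $(L+k)^{-1}$ is convolution with a positive radial function $G$ of integral $1/k$, and $G*(hZ)=(G_lh)Z$. If $h\ge0$ is bounded and not a.e.\ zero, then $G_lh>0$ on $(0,\infty)$. If in addition $h\theta$ is smooth with bounded derivatives, then $(G_1h)'(0)>0$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} Part (1) is the Funk--Hecke formula. Let $p_t$ be the Gaussian heat kernel. Both $K$ and $G$ are of the form $\int_0^\infty p_t\,d\nu(t)$ with $\nu\ge0$. For $G$ this holds because $\lambda\mapsto(\lambda^s+k)^{-1}$ is completely monotone and vanishes at infinity. Now
$$\int_{\Sp}e^{z\,e\cdot\omega}P_l(e\cdot\omega)\,d\omega=(2\pi)^{n/2}z^{1-n/2}I_{l+n/2-1}(z),\qquad z>0,$$
and the modified Bessel function $I_\alpha(z)$ is positive and strictly decreasing in $\alpha\ge0$. This gives the ordering in (2) and the positivity of $G_l$. Integrability near $t=1$ follows from $1-P_l(e\cdot\omega)\le C|e-\omega|^2$, and the bound on $K_0$ is immediate. Finally, differentiating at the origin and integrating by parts,
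$$(G_1h)'(0)=\int_0^\infty\int_{\R^n}p_t(y)\frac{y_1^2}{2t|y|}h(|y|)\,dy\,d\nu(t)>0.$$
\hfill$\Box$

The following is the ground state representation of Frank--Lieb--Seiringer \cite{FLSe}, written in a fixed angular degree.

\begin{lemma}\label{picone}
Let $Z$ have degree $l$ and unit norm in $L^2(\Sp)$. If $h>0$ is admissible and $\varphi\in C_c^\infty(0,\infty)$, then
$$\cE(\varphi Z)=\int_0^\infty\frac{L_lh}h\varphi^2\,d\mu+\cD_l(h;\varphi),$$
where
$$\cD_l(h;\varphi)=\frac12\iint K_l(r,t)h(r)h(t)\Big(\frac{\varphi(r)}{h(r)}-\frac{\varphi(t)}{h(t)}\Big)^2d\mu(r)\,d\mu(t)\ge0.$$
\end{lemma}

\noindent\textbf{Proof:} With $w=hZ$ and $\sigma=\varphi/h$ we have
$$|\sigma w(x)-\sigma w(y)|^2=(w(x)-w(y))\cdot(\sigma^2w(x)-\sigma^2w(y))+w(x)\cdot w(y)\,(\sigma(x)-\sigma(y))^2.$$
Multiply by $K(x-y)/2$ and integrate. The first term on the right gives $\int Lw\cdot\sigma^2w$. By the Funk--Hecke formula, the second gives $\cD_l(h;\varphi)$.
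\hfill$\Box$

The classical formula for the Fourier transform of a homogeneous distribution (see \cite[Chapter IV]{SW}) shows that for $-n<\Re\beta<2s$,
\begin{equation}\label{powers}
L_lr^\beta=\Lambda_l(\beta)r^{\beta-2s},\qquad
\Lambda_l(\beta)=4^s\frac{\Gamma(\frac{l+n+\beta}2)\Gamma(\frac{l+2s-\beta}2)}{\Gamma(\frac{l+n+\beta-2s}2)\Gamma(\frac{l-\beta}2)}.
\end{equation}
Thus $\Lambda=\Lambda_1(0)$ and $H=\Lambda_0(-\kappa)$. By \eqref{Ll} and Lemma \ref{kernels}(2), $\Lambda_l(0)$ is strictly increasing in $l$. By Stirling's formula, $\Lambda_l(\beta)\sim|\Im\beta|^{2s}$ as $|\Im\beta|\to\infty$, uniformly in the strip.

\begin{lemma}\label{pick}
We have $\Lambda_l(\beta)=\Phi_l((\beta+\kappa)^2)$, where $\Phi_l$ is holomorphic in $\mathbf C\setminus[(\frac n2+s)^2,\infty)$ and real on the real axis. Moreover, $\Im\Phi_l(z)<0$ for $\Im z>0$, and $\Phi_l'(z)<0$ for real $z<(\frac n2+s)^2$.
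\end{lemma}

\noindent\textbf{Proof:} Let $a_j=l+\frac n2+2j$. The product formula $\Gamma(x+y)\Gamma(x-y)=\Gamma(x)^2\prod_{j\ge0}(1-y^2/(x+j)^2)^{-1}$ gives the representation with
$$\Phi_l(z)=\Lambda_l(-\kappa)\prod_{j\ge0}\frac{1-z/(a_j-s)^2}{1-z/(a_j+s)^2},\qquad\Lambda_l(-\kappa)>0.$$
For $\Im z>0$, the argument of the $j$th factor is minus the angle under which the interval $[(a_j-s)^2,(a_j+s)^2]$ is seen from $z$. These intervals are disjoint because $s<1$. Hence $\arg\Phi_l(z)\in(-\pi,0)$. It follows that $\Phi_l'\le0$ at real points. If $\Phi_l'$ vanished at a real point, then $\Im\Phi_l$ would change sign in every upper half-disc around that point, which is impossible.
\hfill$\Box$

Finally, we recall the decomposition into vector spherical harmonics. The space $L^2(\Sp;\R^n)$ is the orthogonal sum of the following subspaces, which we call \emph{blocks}.
\begin{enumerate}
\item[(a)] The line spanned by $\theta$, which has degree $1$.
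\item[(b)] Lines spanned by a divergence free tangent field $T$ of unit norm and of some degree $l\ge1$. Those with $l=1$ span the fields $M\theta$ with $M$ antisymmetric. We call them \emph{rotation blocks}. For $n=2$ only $l=1$ occurs.
\item[(c)] Planes with orthonormal basis $N=Y\theta$ and $T=\nabla_{\Sp}Y/\sqrt{j(j+n-2)}$. Here $Y$ runs through an orthonormal basis of scalar harmonics of degree $j\ge1$. We call those with $j=1$ \emph{translation blocks}.
\end{enumerate}
In case (c) there is a second orthonormal basis,
\begin{equation}\label{AB}
A=cT+dN,\qquad B=dT-cN,\qquad c=\sqrt{\frac{j+n-2}{2j+n-2}},\quad d=\sqrt{\frac j{2j+n-2}}.
\end{equation}
On the sphere, $A$ and $B$ are multiples of $\nabla(r^jY)$ and $\nabla(r^{2-n-j}Y)$. Hence they have degrees $j-1$ and $j+1$.

A field on $\R^n$ \emph{lies in a block} if its restriction to each sphere does. The projection onto a block commutes with $L$, with multiplication by radial functions, and with $v\mapsto(\theta\cdot v)\theta$. Therefore $Q$ is the sum of its restrictions to the blocks, and the block components of a bounded solution of \eqref{lin} are again bounded solutions.

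\section{Existence, uniqueness and shape of the vortex}

Fix $k>0$ so large that $F(t)=(k+g(t^2))t$ satisfies $F'>0$ on $[0,1]$. Then
\begin{equation}\label{F}
F(0)=0,\qquad F(1)=k,\qquad 0<F'(t)<\frac{F(t)}t\quad\text{for }0<t\le1.
\end{equation}
For a profile with $0\le f\le1$, equation \eqref{main} is equivalent to $f=G_1F(f)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thexist}:}

\emph{Step 1. Every vortex satisfies $0<f\le1$, $f'(0)>0$ and $f(\infty)=1$.}
Let $a=\sup|U|$. By Lemma \ref{reg}, a sequence of translates of $U$ converges to a solution $u$ with $|u|\le a=|u(0)|$. Then $0\le u(0)\cdot Lu(0)=g(a^2)a^2$, so $a\le1$. Lemma \ref{kernels}(3) now gives $f>0$ and $f'(0)>0$.

Choose $r_i\to\infty$ with $f(r_i)\to\ell:=\liminf_{r\to\infty}f$. Along a subsequence, $U(r_ie_1+\cdot)$ converges in $C^2_{loc}$ to a solution $w(x_1)e_1$ with $\ell=w(0)\le w\le1$. Since $Lw(0)\le0\le g(\ell^2)\ell$, the function $w$ is constant and $\ell\in\{0,1\}$.

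Suppose $\ell=0$. Fix $\eta\in C_c^\infty(-1,1)$, $\eta\not\equiv0$, and let $v_i=\eta((r-r_i)/R)\theta$. We have $L_1f=Vf$. Lemma \ref{picone} with $h=f$, followed by interpolation, gives for large $i$
$$\int V|v_i|^2\le\cE(v_i)\le\|v_i\|_2^{2-2s}\|\nabla v_i\|_2^{2s}\le CR^{-2s}\int|v_i|^2,$$
with $C$ independent of $R$. But $V\to g(0)>0$ uniformly on the support of $v_i$. This is a contradiction for large $R$, so $\ell=1$.

\emph{Step 2. Uniqueness.}
Let $f_1,f_2$ be the profiles of two vortices. By Step 1, $f_2/f_1$ extends to a positive continuous function on $[0,\infty)$ that tends to $1$ at infinity. Suppose its infimum $\lambda$ is less than $1$. Then the infimum is attained and $\lambda>0$. By \eqref{F},
$$F(f_2)\ge F(\lambda f_1)>\lambda F(f_1)\quad\text{on }(0,\infty).$$
Hence $f_2-\lambda f_1=G_1(F(f_2)-\lambda F(f_1))$ is positive on $(0,\infty)$ and has positive derivative at $0$. So the infimum is not attained, a contradiction. Thus $f_2\ge f_1$, and by symmetry $f_1=f_2$.

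\emph{Step 3. Existence and monotonicity.}
Let $\mathcal C$ be the set of profiles $h$ such that $h\theta$ is smooth with bounded derivatives, $0\le h\le1$ and $0\le h'\le h/r$. We claim that $h\mapsto G_1F(h)$ maps $\mathcal C$ into itself. For any profile $w$,
\begin{equation}\label{der}
\partial_1(w\theta_1)=w'\theta_1^2+\frac wr(1-\theta_1^2),\qquad
\partial_2(w\theta_1)=-\Big(\frac wr-w'\Big)\theta_1\theta_2.
\end{equation}
Let $h\in\mathcal C$, $w=F(h)$ and $\tilde h=G_1w$. By \eqref{F} we have $0\le w\le k$ and $0\le w'\le w/r$. In particular $0\le\tilde h\le1$. Convolution commutes with derivatives, and $\theta_1\theta_2$ has degree $2$. So \eqref{der} gives
\begin{equation}\label{pres}
\tilde h'(r)=\big(G*\partial_1(w\theta_1)\big)(re_1)\ge0,\qquad
\frac{\tilde h}r-\tilde h'=G_2\Big(\frac wr-w'\Big)\ge0.
\end{equation}
This proves the claim.

The map $u_*=x/\sqrt{1+r^2}$ has bounded derivatives of all orders. Hence $Lu_*$ is bounded, Lipschitz and odd, and so $|Lu_*|\le C|u_*|$. It follows that for large $R$ the profile $f_0=r/(2\sqrt{R^2+r^2})\in\mathcal C$ satisfies
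$$L_1f_0\le CR^{-2s}f_0\le g(1/4)f_0\le g(f_0^2)f_0.$$
Therefore $f_0\le G_1F(f_0)$, and the sequence $f_{i+1}=G_1F(f_i)$ is nondecreasing and stays in $\mathcal C$. Its limit $f$ solves $f=G_1F(f)$, so it is the profile of a vortex. Moreover, $f$ is nondecreasing and $f/r$ is nonincreasing, so $f\in\mathcal C$ by Lemma \ref{reg}. For $w=F(f)$ we have $w>0$ and $w'<w/r$ by \eqref{F}. Thus both inequalities in \eqref{pres} are strict for $\tilde h=f$. This proves \eqref{shape}.

\emph{Step 4. Asymptotics.}
By \eqref{Ll} and \eqref{powers}, the operator $\mathcal M=L_1-\Lambda r^{-2s}$ is given by
$$\mathcal Mh(r)=\PV\int_0^\infty K_1(r,t)(h(r)-h(t))\,d\mu(t).$$
Thus $\mathcal Mh\le0$ at a global minimum point of $h$.

We use the following comparison principle. Let $0<\gamma<n$. Suppose that $h\in C^\infty(0,\infty)$ is $O(r^{-\gamma})$ at the origin and tends to $0$ at infinity. Suppose also that $\mathcal Mh+b(r)h=O(r^{-\gamma})$ at infinity, where $\liminf_{r\to\infty}b>0$. Then $h=O(r^{-\gamma})$ at infinity. Indeed, $\mathcal Mr^{-\gamma}$ is a constant multiple of $r^{-\gamma-2s}$. So we can choose first $R$ and then $C$ large such that the two functions $Cr^{-\gamma}\pm h$ are nonnegative on $(0,R]$, while $b>0$ and $(\mathcal M+b)(Cr^{-\gamma}\pm h)>0$ on $(R,\infty)$. These functions cannot have a negative minimum.

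The function $w=1-f$ solves $\mathcal Mw+Vf=\Lambda r^{-2s}f$. Also $Vf=b_0w+O(w^2)$, where $b_0=-2g'(1)>0$. The comparison principle with $\gamma=2s$ gives $w=O(r^{-2s})$. Then $h=w-(\Lambda/b_0)r^{-2s}$ satisfies $\mathcal Mh+b_0h=O(r^{-4s})$. Since $2s+\delta<\min\{n,4s\}$, we get $h=O(r^{-2s-\delta})$. As $V=b_0w+O(w^2)$, this proves \eqref{asym}.
\hfill$\Box$

\section{Stability via an orientable system}

From now on $U$ is the vortex. The symmetries of \eqref{main} give one bounded solution $\Psi$ of \eqref{lin} in each rotation block and in each translation block:
\begin{equation}\label{Psi}
\Psi=fT\quad\text{(rotation)},\qquad \Psi=\frac frT+\frac{f'}{\sqrt{n-1}}N\quad\text{(translation)}.
\end{equation}
The first is of the form $MU$, and the second is a directional derivative of $U$. In all other blocks we set $\Psi=0$.

\begin{lemma}\label{blocks}
Fix a block.
\begin{enumerate}
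\item $Q(v)\ge0$ for every $v\in H^s$ that lies in the block.
\item If $v_i\in H^s$ lie in the block, $Q(v_i)\to0$ and $v_i\to\psi$ almost everywhere, then $\psi$ is a constant multiple of $\Psi$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} We construct a functional $\mathcal R$, given by integrals of nonnegative functions, with two properties. First, $Q=\mathcal R$ for fields of the block in $C_c^\infty(\R^n\setminus\{0\})$. Second, $\mathcal R(\psi)=0$ only if $\psi$ is a multiple of $\Psi$. This suffices. Indeed, $C_c^\infty(\R^n\setminus\{0\})$ is dense in $H^s$ because $n>2s$, and $Q$ is continuous on $H^s$. So Fatou's lemma gives $Q\ge\mathcal R\ge0$ on $H^s$, and a second use of it gives (2).

Suppose first that the block is not a translation block. Then it has an orthonormal basis of one or two fields $Z_i$ of degrees $l_i\ge1$. Write $v=\sum\varphi_iZ_i$. Since $L_1f=Vf$, formula \eqref{Ll} gives $L_lf=(V+\omega_l)f$, where
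$$\omega_l(r)=\frac1{f(r)}\int_0^\infty(K_1-K_l)(r,t)f(t)\,d\mu(t).$$
Here $\omega_1=0$, and $\omega_l>0$ for $l\ge2$. By Lemma \ref{picone},
\begin{equation}\label{high}
\cE(\varphi_iZ_i)-\int V\varphi_i^2\,d\mu=\cD_{l_i}(f;\varphi_i)+\int\omega_{l_i}\varphi_i^2\,d\mu.
\end{equation}
Let $\mathcal R(v)$ be the sum of the right-hand sides and of $\int S(\theta\cdot v)^2$. If $\mathcal R(v)=0$, then $v=fZ$, where $Z$ has degree $1$ and $\theta\cdot Z=0$. In the block (a) and in the blocks (c) with $j=2$, no nonzero field of degree $1$ is tangent. So $Z=0$ unless we are in a rotation block, where $v$ is a multiple of $\Psi$.

Now consider a translation block, and write $v=aA+bB$ as in \eqref{AB}. The fields $A$ and $B$ have degrees $0$ and $2$, and $\theta\cdot v=(da-cb)Y$. By \eqref{Psi} and \eqref{shape}, $\Psi=pA+qB$ with
$$p=\frac{f'+(n-1)f/r}{\sqrt{n(n-1)}}>0,\qquad q=\frac{f/r-f'}{\sqrt n}>0.$$
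Equation \eqref{lin} for $\Psi$ reads
\begin{equation}\label{system}
\left\{\begin{array}{l}
L_0p-Vp=-Sd\,(dp-cq),\\[2pt]
L_2q-Vq=Sc\,(dp-cq).
\end{array}\right.
\end{equation}
The coupling coefficient on the right is $Scd>0$ in both equations, which is the orientability mentioned in the introduction. Apply Lemma \ref{picone} to $a$ with $h=p$, and to $b$ with $h=q$. Then use \eqref{system} and the identity
$$(da-cb)^2-(dp-cq)\Big(\frac{da^2}p-\frac{cb^2}q\Big)=cd\,pq\Big(\frac ap-\frac bq\Big)^2.$$
The result is
$$Q(v)=\cD_0(p;a)+\cD_2(q;b)+cd\int_0^\infty S\,pq\Big(\frac ap-\frac bq\Big)^2d\mu=:\mathcal R(v).$$
This vanishes only if $a/p$ and $b/q$ are equal to the same constant.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of part (1) of Theorem \ref{thmain}:} Sum Lemma \ref{blocks}(1) over the blocks.
\hfill$\Box$

\section{A Liouville theorem for the linearized system}

This section contains the proof of nondegeneracy. To measure the size of a function at scale $R$, including its tails, we set
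$$\|v\|_R=\sum_{i\in\mathbf Z}\min\{2^{ni},2^{-2si}\}\Big(\int_{1<|x|<2}|v(2^iRx)|^2\,dx\Big)^{1/2}.$$
Then $\|v\|_R=\|v(R\,\cdot)\|_1$. The norm $\|v\|_1$ controls $\int|v|(1+r)^{-n-2s}dx$ and the $L^2$ norm of $v$ on any fixed annulus.

For $-n<\beta<2s$, we say that $v$ has \emph{order $\beta$} if $\|v\|_R=O(R^\beta)$ as $R\to\infty$. If $\|v\|_1<\infty$, it is enough that the term with $i=0$ be $O(R^\beta)$, as one sees by summing two geometric series. Bounded functions have order $0$.

\subsection{An energy estimate}

\begin{lemma}\label{cacc}
Let $\psi$ be a bounded solution of \eqref{lin} and let $R\ge1$. If $\zeta\in C_c^\infty(\R^n)$ is constant near the origin, then
\begin{equation}\label{cut}
Q(\zeta(\cdot/R)\psi)\le C_\zeta R^{2\kappa}\|\psi\|_R^2.
\end{equation}
Moreover, with $\Omega=\{1/2<|x|<4\}$,
\begin{equation}\label{stiff}
[\psi(R\,\cdot)]_{H^s(\Omega)}+R^s\|\theta\cdot\psi(R\,\cdot)\|_{L^2(\Omega)}\le C\|\psi\|_R.
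\end{equation}
The constants do not depend on $\psi$ or $R$.
\end{lemma}

\noindent\textbf{Proof:} Test \eqref{lin} with $\zeta(\cdot/R)^2\psi$, use the identity in the proof of Lemma \ref{picone}, and rescale. This gives
$$Q(\zeta(\cdot/R)\psi)=\frac{R^{2\kappa}}2\iint K(x-y)(\zeta(x)-\zeta(y))^2\,\psi(Rx)\cdot\psi(Ry)\,dx\,dy.$$
Let $\zeta$ be constant in $B_a$ and zero outside $B_b$. If $x$ and $y$ both lie in $B_{2b}\setminus B_{a/2}$, the kernel is bounded by the locally integrable function $C|x-y|^{2-n-2s}$. For all other pairs that contribute, one point lies in $B_b$ and $|x-y|\ge C^{-1}(1+|x|+|y|)$. Both parts of the integral are bounded by $C\|\psi\|_R^2$, which proves \eqref{cut}.

Now take $\zeta$ supported in $\{1/4<|x|<8\}$ and equal to $1$ on $\Omega$. On the support of $\zeta(\cdot/R)$ we have $V\le CR^{-2s}$ and $S\ge C^{-1}$, by Theorem \ref{thexist}. So \eqref{stiff} follows from \eqref{cut}.
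\hfill$\Box$

In particular, if a bounded solution $\psi$ has order $\beta>s-n$, then $\theta\cdot\psi$ has order $\beta-s$. In a translation block, $\Psi$ has order $-1$ by \eqref{shape}. Combining these facts with \eqref{asym} and \eqref{Psi}, we obtain
\begin{equation}\label{Psiasym}
\Psi-T\ \text{ has order }-s\quad\text{(rotation)},\qquad
\Psi-T/r\ \text{ has order }-1-s\quad\text{(translation)}.
\end{equation}

\subsection{Decay of the tangential component}
To a block of type (b) or (c) we attach a function on the strip $-n<\Re\beta<2s$:
$$\Theta(\beta)=\Lambda_l(\beta)-\Lambda\quad\text{in case (b)},\qquad
\Theta(\beta)=c^2\Lambda_{j-1}(\beta)+d^2\Lambda_{j+1}(\beta)-\Lambda\quad\text{in case (c)}.$$
Thus the component of $L(r^\beta T)$ along $T$ is $(\Theta(\beta)+\Lambda)r^{\beta-2s}$.

\begin{lemma}\label{zeros}
All zeros of $\Theta$ in the strip are real. More precisely:
\begin{enumerate}
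\item In a rotation block they are $0$ and $-2\kappa$, and both are simple.
\item In a translation block they are $-1$ and $1-2\kappa$. They are simple if $\kappa\ne1$, and form one double zero if $\kappa=1$.
\item In all other blocks there is no zero in $[-2\kappa,0]$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} The strip is $|\Re(\beta+\kappa)|<\frac n2+s$. We have $\Theta(\beta)=\Phi((\beta+\kappa)^2)-\Lambda$, where $\Phi$ is a convex combination of the functions in Lemma \ref{pick}. So $\Phi-\Lambda$ has at most one zero, and that zero is real and simple.

In a rotation block, $\Theta(0)=0$. In a translation block, differentiate $L\theta=\Lambda r^{-2s}\theta$ in a fixed direction and take the tangential part. This gives $\Theta(-1)=0$. In all other blocks $\Theta(0)>0$, because $\Lambda_l(0)$ is strictly increasing in $l$. As $\Phi$ is decreasing, a zero of $\Phi-\Lambda$ must then be larger than $\kappa^2$.
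\hfill$\Box$

\begin{lemma}\label{improve}
Let $\psi$ be a bounded solution of \eqref{lin} that lies in a block of type (b) or (c) and has order $\beta\in[-\kappa,0]$. Let $\beta-\delta<\beta'<\beta$ with $\Theta(\beta')\ne0$. Then $\psi-hT$ has order $\beta'$ for some function $h$ of the following form. It is a linear combination of the powers $r^\lambda$, where $\lambda$ runs through the zeros of $\Theta$ in $(\beta',\beta]$, and of $r^\lambda\log r$ if $\lambda$ is a double zero.
\end{lemma}

\noindent\textbf{Proof:} We treat case (c). Case (b) is the same, without the normal component. Write $\psi=\tau T+\rho N$. By Lemma \ref{cacc}, $\rho$ has order $\beta-s$. Define
$$\mathcal P=r^{2s}(c^2L_{j-1}+d^2L_{j+1})-\Lambda .$$
By \eqref{AB} and \eqref{Ll}, the component of \eqref{lin} along $T$ is
\begin{equation}\label{tang}
\mathcal P\tau(r)=(r^{2s}V-\Lambda)\tau(r)+cd\int_0^\infty(K_{j-1}-K_{j+1})(1,t)\,\rho(rt)\,d\mu(t).
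\end{equation}
By Lemma \ref{kernels}(2) and Minkowski's inequality, the quadratic mean of the last integral over $R<r<2R$ is at most $C\|\rho\|_R$. Together with \eqref{asym} and $\delta\le s$, this shows that the right-hand side of \eqref{tang} has order $\beta-\delta$.

Let $\chi$ be smooth, with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. Put $w=\mathcal P(\chi\tau)$. This function is locally bounded, and it is $O(r^{2s})$ as $r\to0$. As $r\to\infty$ we have $w-\mathcal P\tau=O(r^{-n})$, so $w$ has order $\beta-\delta$.

Let $X_\gamma=L^2((0,\infty),r^{-2\gamma}dr/r)$. Choose $\beta_1\in(\beta,2s)$ such that $\Theta$ has no zero in $(\beta,\beta_1]$. We have shown that
$$\chi\tau\in X_{\beta_1},\qquad w\in X_{\beta_1}\cap X_{\beta'}.$$
In the variable $\log r$, the operator $\mathcal P$ is a convolution. Its kernel is a compactly supported distribution plus a function bounded as in Lemma \ref{kernels}(2). Hence, by \eqref{powers}, the Mellin transform $\widehat w(z)=\int_0^\infty w(r)r^{-z}dr/r$ satisfies
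$$\Theta(z)\,\widehat{\chi\tau}(z)=\widehat w(z)\quad\text{on }\Re z=\beta_1.$$
The function $\widehat w$ is holomorphic in $\beta'<\Re z<\beta_1$, and its $L^2$ norms on vertical lines are uniformly bounded. The function $1/\Theta$ is meromorphic, has no pole on the two boundary lines, and tends to $0$ as $|\Im z|\to\infty$. So in the inversion formula
$$\chi\tau=\frac1{2\pi i}\int_{\Re z=\beta_1}\frac{\widehat w(z)}{\Theta(z)}\,r^z\,dz,$$
understood in the $L^2$ sense, we may move the line of integration to $\Re z=\beta'$. The residues add up to a function $h$ of the stated form. By Plancherel's theorem, $\chi\tau-h\in X_{\beta'}$. Hence $\tau-h$ has order $\beta'$, and so does $\rho$.
\hfill$\Box$

\subsection{A nonlocal Wronskian}
When $\kappa\le1$, Lemma \ref{improve} allows an asymptotic behavior in the translation blocks that does not come from a symmetry. The next lemma rules it out.

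\begin{lemma}\label{wronsk}
Let $\kappa\le1$ and $\lambda=1-2\kappa$. Let $\psi$ be a bounded solution of \eqref{lin} in a translation block. Suppose that $\psi-hT$ has order less than $\lambda$, where
$$h=C_1r^\lambda\quad\text{if }\kappa<1,\qquad h=r^{-1}(C_1\log r+C_2)\quad\text{if }\kappa=1.$$
Then $C_1=0$.
\end{lemma}

\noindent\textbf{Proof:} Fix a smooth radial $\zeta$ with $\zeta=1$ in $B_1$ and $\zeta=0$ outside $B_2$. Set
$$\cW_\zeta(u,v)=\frac12\iint K(x-y)(\zeta(x)-\zeta(y))\big(u(x)\cdot v(y)-u(y)\cdot v(x)\big)\,dx\,dy.$$
If $u$ and $v$ have finite norm $\|\cdot\|_1$ and are smooth near the support of $\zeta$, then symmetrization gives
\begin{equation}\label{green}
\cW_\zeta(u,v)=\int\zeta\,(v\cdot Lu-u\cdot Lv).
\end{equation}

Define $\Psi_R=R\Psi(R\,\cdot)$ and
$$\psi_R=R^{-\lambda}\psi(R\,\cdot)\quad\text{if }\kappa<1,\qquad
\psi_R=R\psi(R\,\cdot)-C_1(\log R)\Psi_R\quad\text{if }\kappa=1.$$
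The fields $\Psi_R$ and $\psi_R$ solve the same linear system, whose matrix is symmetric. So $\cW_\zeta(\Psi_R,\psi_R)=0$ by \eqref{green}. By the hypothesis and \eqref{Psiasym},
$$\|\Psi_R-T/r\|_1\to0,\qquad\|\psi_R-hT\|_1\to0\qquad\text{as }R\to\infty.$$
By \eqref{stiff}, both families are then bounded in $H^s(\Omega)$.

We pass to the limit. For $0<\varepsilon<1/2$, the part of $\cW_\zeta$ where $|x-y|\ge\varepsilon$ is a bounded bilinear form for the norm $\|\cdot\|_1$. In the remaining part, both $x$ and $y$ lie in $\Omega$. There we write
$$u(x)\cdot v(y)-u(y)\cdot v(x)=(u(x)-u(y))\cdot v(y)-u(y)\cdot(v(x)-v(y)).$$
By the Cauchy--Schwarz inequality, this part is at most $C\varepsilon^{1-s}\|u\|_{H^s(\Omega)}\|v\|_{H^s(\Omega)}$. Therefore
\begin{equation}\label{Wzero}
\cW_\zeta(T/r,hT)=0.
\end{equation}

It remains to compute $w(\beta)=\cW_\zeta(T/r,r^\beta T)$, which is analytic in $\beta\in(-n,2s)$. By scaling, replacing $\zeta$ with $\zeta(2\,\cdot)$ multiplies $w(\beta)$ by $2^{\lambda-\beta}$. The function $\zeta-\zeta(2\,\cdot)$ vanishes near the origin, so \eqref{green} applies to it. Since $\Theta(-1)=0$, we get
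$$(1-2^{\lambda-\beta})\,w(\beta)=-\Theta(\beta)\int_0^\infty(\zeta(r)-\zeta(2r))\,r^{\beta-\lambda}\,\frac{dr}r.$$
At $\beta=\lambda$ the integral equals $\log2$. Hence
$$w(\beta)=-\frac{\Theta(\beta)}{\beta-\lambda}\big(1+O(\beta-\lambda)\big)\quad\text{as }\beta\to\lambda.$$
If $\kappa<1$, then \eqref{Wzero} says that $0=C_1w(\lambda)=-C_1\Theta'(\lambda)$. If $\kappa=1$, then $w(\lambda)=0$, and \eqref{Wzero} says that $0=C_1w'(\lambda)=-C_1\Theta''(\lambda)/2$. In both cases $C_1=0$ by Lemma \ref{zeros}.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of part (2) of Theorem \ref{thmain}:}
It is enough to show that a bounded solution $\psi$ that lies in a single block is a multiple of $\Psi$. We claim that, after subtracting a multiple of $\Psi$, it has order less than $-\kappa$.

In the block (a) we have $\psi=(\theta\cdot\psi)\theta$, and the claim follows by repeated use of \eqref{stiff}. In the other blocks we start from order $0$ and apply Lemma \ref{improve} repeatedly, lowering the order by at least $\delta/2$ each time. Zeros of $\Theta$ below $-\kappa$ produce terms of order less than $-\kappa$. So only zeros in $[-\kappa,0]$ can stop the iteration. By Lemma \ref{zeros} there is at most one such zero $\lambda$. When it is reached, $\psi-hT$ has order less than $\lambda$, and one of three cases occurs.
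\begin{itemize}
\item The block is a rotation block, $\lambda=0$ and $h=C$. By \eqref{Psiasym}, $\psi-C\Psi$ has order less than $\lambda$.
\item The block is a translation block, $\kappa>1$, $\lambda=-1$ and $h=C/r$. Again $\psi-C\Psi$ has order less than $\lambda$.
\item The block is a translation block, $\kappa\le1$ and $\lambda=1-2\kappa$. By Lemma \ref{wronsk}, $h=0$ if $\kappa<1$, and $h=C_2/r$ if $\kappa=1$. So $\psi$, respectively $\psi-C_2\Psi$, has order less than $\lambda$.
\end{itemize}
In each case we obtain a bounded solution of order less than $\lambda$, and the iteration continues with no further obstruction. This proves the claim.

Now let $\psi$ have order less than $-\kappa$, and let $\zeta$ be the radial cutoff from the proof of Lemma \ref{wronsk}. By \eqref{cut}, $Q(\zeta(\cdot/R)\psi)\to0$ as $R\to\infty$. Lemma \ref{blocks}(2) shows that $\psi$ is a multiple of $\Psi$.
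\hfill$\Box$

\section{Global minimality}

The proof of Theorem \ref{thmin} relies on a positive radial supersolution of $L-V$.

\begin{lemma}\label{super}
If $\kappa\ge1$, then $h=fr^{-\kappa}$ satisfies $L_0h-Vh>(H-\Lambda)r^{-2s}h$ on $(0,\infty)$.
\end{lemma}

\noindent\textbf{Proof:} Since $Vh=r^{-\kappa}L_1f$, formula \eqref{Ll} gives
$$L_0h-Vh=\PV\int_0^\infty f(t)\big(K_1(r,t)r^{-\kappa}-K_0(r,t)t^{-\kappa}\big)\,d\mu(t).$$
With $f$ replaced by $1$, the integral equals $L_0r^{-\kappa}-r^{-\kappa}L_11=(H-\Lambda)r^{-\kappa-2s}$. Therefore
$$L_0h-Vh-(H-\Lambda)r^{-2s}h=\int_0^\infty(f(t)-f(r))\big(K_1r^{-\kappa}-K_0t^{-\kappa}\big)\,d\mu(t).$$
For $t<r$ both factors are negative.

Let $t>r$. The quotient $K_1/K_0$ is the mean of $e\cdot\omega$ for the probability measure on $\Sp$ proportional to $|re-t\omega|^{-n-2s}d\omega$. The measure proportional to $|re-t\omega|^{-n}d\omega$ is harmonic measure seen from the point $re/t$, so for it this mean equals $r/t$. The extra factor $|re-t\omega|^{-2s}$ is strictly increasing in $e\cdot\omega$. Chebyshev's correlation inequality gives $K_1/K_0>r/t\ge(r/t)^\kappa$. Hence both factors are positive.
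\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thmin}:}
We begin with (3). Let $D(s)=\log(H/\Lambda)$ and $\phi=\Gamma'/\Gamma$. Then $D(0)=0$ and
$$D'(s)=\Big[\phi\big(\tfrac n4+\tfrac s2\big)+\phi\big(\tfrac n4-\tfrac s2\big)\Big]-\Big[\phi\big(\tfrac12+s\big)+\phi\big(\tfrac{n+1}2-s\big)\Big].$$
For $n=2,3,4,5,6$, the values of $D'(0)$ are, in this order,
$$-2,\qquad\pi-1-4\log2,\qquad4\log2-\tfrac83,\qquad\tfrac{13}2-\pi-4\log2,\qquad\tfrac{14}{15}.$$
The first two are negative and the other three are positive.

The function $\phi$ is strictly concave. So the first bracket is decreasing in $s$, and the second is concave and symmetric about $s=n/4\ge1/2$. It follows that $D'(s)\le D'(0)$ on $(0,1)$, and hence $D<0$ for $n=2,3$. For $n\ge4$ the second bracket is increasing on $(0,1)$, so $D$ is strictly concave. Finally,
$$D(1)=\log\frac{(n-2)^2}{4(n-1)}$$
is negative for $n=4,5,6$ and positive for $n\ge7$. This proves (3).

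We turn to (1). The function $W$ is convex and $W'=-g$, so
$$W(|U+v|^2)-W(|U|^2)\ge-V(2U\cdot v+|v|^2).$$
Together with $LU=VU$, this gives
$$E_R(U+v)-E_R(U)\ge\frac12\Big(\cE(v)-\int V|v|^2\Big).$$
Expand each component of $v$ in scalar spherical harmonics. By \eqref{high}, density and Fatou's lemma, each nonzero term of degree $l\ge1$ contributes a positive amount. Indeed, its profile has compact support, so it is not a multiple of $f$. If $v$ has zero spherical means, there are no other terms. If $\Lambda\le H$, then $n\ge4$ by (3), so $\kappa>1$. In that case Lemmas \ref{picone} and \ref{super}, extended to $H^s$ in the same way, show that each nonzero term of degree $0$ also contributes a positive amount.

One implication in (2) follows from (1). For the other, let $m>n$ and $\Lambda>H$. Since $H$ is the best Hardy constant, there is $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ with $\cE(\varphi)<\Lambda\int r^{-2s}\varphi^2$. By \eqref{asym}, the function $\varphi_R=\varphi(\cdot/R)$ satisfies
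$$\cE(\varphi_R)-\int V\varphi_R^2<0\quad\text{for large }R.$$
The left-hand side is the second variation of the energy at $U$ in the direction $\varphi_Re_{n+1}$. So $U$ is not a global minimizer in $\R^m$.
\hfill$\Box$

\end{document}
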